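\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\section}[hang]{\Large\bfseries\filright}{\thesection.}{.5em}{}
\titleformat{\subsection}[hang]{\large\bfseries\filright}{}{0em}{}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

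\title{Banach spaces with a unique operator space structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all complex Banach spaces that carry only one operator space
structure. Such a space is known to have dimension at most two, and Paulsen
asked whether $\ell_1^2$ and $\ell_\infty^2$ are the only two-dimensional
examples. We translate the problem, which concerns completely bounded norms of
contractions, into one about separable majorants of positive bipartite
matrices. The two-dimensional solutions turn out to form a one-parameter family
joining $\ell_\infty^2$ to $\ell_1^2$, indexed by the arcs of a circle. As an
application we show that the disc and the bidisc are, up to linear equivalence,
the only unit balls in $\C^d$ for which the analogue of And\^o's dilation
theorem holds.
\end{abstract}

\section{Introduction}

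The difference between bounded and completely bounded maps is the starting
point of operator space theory. A Banach space $X$ embeds isometrically into
$B(H)$ in many ways, and every embedding puts norms on the matrices over $X$.
Among these operator space structures there is a smallest one,
$\mathrm{MIN}(X)$, and a largest one, $\mathrm{MAX}(X)$. They coincide exactly
when every contraction from $\mathrm{MIN}(X)$ to $B(H)$ is completely
contractive, and then the norm of $X$ determines all the matrix norms. This
happens for $\C$, $\ell_\infty^2$ and $\ell_1^2$. The question, which goes back
to Paulsen (\cite{Paulsen92}), is whether it happens for any other space.

Here we give the complete list. All spaces are complex. For $0<\theta\leq\pi$
let $X_\theta$ be $\C^2$ with the norm
\[
\|(a,b)\|_\theta=\max_{|t|\leq\theta}|a+be^{it}|,
\]
that is, the span of $1$ and $z$ among the continuous functions on an arc of the
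unit circle. Then $X_\pi=\ell_1^2$, and we put $X_0=\ell_\infty^2$.

Our approach is suggested by the work of Rahaman and Wasilewski (\cite{RW}).
They proved that for a pair of C$^*$-algebras the largest completely bounded
(cb) norm of a positive contraction is the reciprocal of the radius of the
separable ball around the identity. Thus a bound on cb norms is equivalent to
the separability of certain positive bipartite elements. We set up a relation of
the same kind for a normed space (Proposition \ref{prop:alphagamma}) and use it
in both directions. For the spaces $X_\theta$ we construct separable
decompositions. For the other two-dimensional spaces the main obstruction is a
small entangled perturbation of a separable element of $M_2\otimes M_2$, which
we detect by a witness, as in the Horodecki criterion (\cite{Horodecki}).

Paulsen (\cite{Paulsen92}) showed that $\mathrm{MIN}(X)\neq\mathrm{MAX}(X)$ when
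$\dim X\geq5$. Dimensions three and four are excluded by an argument usually
attributed to Ricard (see \cite[Chapter 3]{Pisier}). In dimension two the
results known to us concern particular classes. Bagchi and Misra
(\cite{BagchiMisra}) studied a necessary condition obtained by testing with rows
and columns. It amounts to the $2$-summing property of Arias, Figiel, Johnson
and Schechtman (\cite{AFJS}), which holds, for instance, for all subspaces of
$\ell_\infty^3$. Misra, Pal and Varughese (\cite{MPV}) showed that the
two-dimensional subspaces of $M_2$ give no new examples. We also recall that two
further two-dimensional examples have been attributed to A.~Lambert. We have not
seen a description of them, so we do not claim that every space on our list is
new. The main result is the following.

\begin{theorem-non}
A complex Banach space $X$ has a unique operator space structure if and only if
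$\dim X\leq1$ or $X$ is isometric to $X_\theta$ for some $\theta\in[0,\pi]$.

\noindent The spaces $X_\theta$ are pairwise non-isometric, and $X_\theta^*$ is
isometric to $X_{\pi-\theta}$.
\end{theorem-non}

In particular there is a continuum of examples (see Theorem \ref{thm:main}). The
``if'' part relies on the constrained dilation theorem of Choi and Li
(\cite{ChoiLi}). The result can be compared with that of Aubrun, Lami,
Palazuelos and Pl\'avala (\cite{ALPP}), by which a finite dimensional proper
cone has a unique operator \emph{system} structure only if it is simplicial.

Paulsen's motivation came from dilation theory. By the theorems of Sz.-Nagy and
And\^o (\cite{Ando}), the contractive representations of the disc and bidisc
algebras are completely contractive, while Parrott (\cite{Parrott}) showed that
this fails for the tridisc. In the last section we deduce from the
classification that it fails for the unit ball of every finite dimensional
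normed space other than $\C$ and $\ell_\infty^2$.

\section{Preliminaries}

Background on operator spaces can be found in \cite{PaulsenBook} and
\cite{Pisier}. If $T=[t_{ij}]\in M_{m,n}(X)$ and $u$ is a linear map on $X$, we
write $u(T)=[u(t_{ij})]$.

\begin{definition}
For $T\in M_{m,n}(X)$ let
\[
\|T\|_{\min}=\sup\{\|f(T)\|: f\in X^*,\ \|f\|\leq1\},\qquad
\|T\|_{\max}=\sup\{\|u(T)\|: u:X\to B(H),\ \|u\|\leq1\}.
\]
These are the matrix norms of $\mathrm{MIN}(X)$ and $\mathrm{MAX}(X)$. Paulsen's
constant is
\[
\alpha(X)=\sup\{\|u\|_{cb}: u:\mathrm{MIN}(X)\to B(H),\ \|u\|\leq1\}
=\sup\{\|T\|_{\max}:\|T\|_{\min}\leq1\}.
\]
\end{definition}

A nonzero space has a unique operator space structure if and only if
$\alpha(X)=1$. Let $X$ be finite dimensional. After compressing to finite
dimensional subspaces of $H$, we see that $\alpha(X)$ is the supremum of
$\|\sum_i T_i\otimes U_i\|$ over matrices $T$ over $X$ and $U$ over $X^*$ of
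minimal norm at most one, where $T_i$ and $U_i$ are the coefficients in dual
bases. Hence
\begin{equation}\label{eq:dual}
\alpha(X)=\alpha(X^*).
\end{equation}

When $\dim X=d<\infty$ we write elements of $X$ as rows and elements of $X^*$ as
columns, so that $f(v)=vf$. The closed unit balls of $X$ and $X^*$ are $\Omega$
and $\Omega^\circ$. We denote the unit circle by $\T$, and the convex hull of
$\T K$ by $\aco(K)$. We say that $f$ \emph{norms} $v$ if $f\in\Omega^\circ$,
$v\in\Omega$ and $|f(v)|=1$. If $d=2$ and two linearly independent functionals
norm $v$, then $v$ is an extreme point of $\Omega$. Indeed, in the coordinates
given by these functionals $\Omega$ lies in the closed bidisc and $v\in\T^2$.

We will use four known results.

\begin{lemma}[\cite{Paulsen96}]\label{lem:factor}
The norm $\|T\|_{\max}$ is the infimum of $\|A\|\|R\|$ over all factorizations
$T=ADR$, where $A$ and $R$ are scalar matrices and $D$ is a diagonal matrix with
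entries in the unit ball of $X$.
\end{lemma}

\begin{lemma}[\cite{ChoiLi}]\label{lem:ChoiLi}
Let $C\in M_n$ be a contraction with $\re C\leq c1$, where $c\in\mathbb R$ and
$\re C=\frac12(C+C^*)$. Then $C$ is a compression of a unitary $U\in M_{2n}$
with $\re U\leq c1$.
\end{lemma}

\begin{lemma}[Matrix Fej\'er--Riesz theorem on the line, see \cite{RR}]\label{lem:FR}
Let $Q$ be a polynomial of degree at most $2k$ with coefficients in $M_n$, such
that $Q(t)\geq0$ for all real $t$. Then $Q(t)=A(t)^*A(t)$ for all real $t$,
where $A$ is a matrix polynomial of degree at most $k$.
\end{lemma}

\begin{lemma}[John's theorem, see \cite{TJ}]\label{lem:John}
A complex normed space of dimension $d$ has coordinates in which $\Omega$
contains the Euclidean unit ball, and there are Euclidean unit vectors
$f_k\in\Omega^\circ$ and numbers $c_k>0$ with $\sum_k c_kf_kf_k^*=1$. In
particular $\sum_k c_k=d$.
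\end{lemma}

We also need an elementary computation.

\begin{fact}\label{fact:triangular}
The scalar matrix $\left[\begin{smallmatrix}x&y\\0&z\end{smallmatrix}\right]$ is
a contraction if and only if $|x|,|z|\leq1$ and $|y|^2\leq(1-|x|^2)(1-|z|^2)$.
\end{fact}

\section{The circular arc case}\label{sec:arc}

In this section we express $\alpha(X)$ through separable elements and compute it
for the spaces $X_\theta$. Let $\dim X=d<\infty$. For $G\in M_d\otimes M_n$ and
$f\in X^*$ put $G[f]=(f^*\otimes1)G(f\otimes1)\in M_n$.

\begin{definition}
We will work with the following objects:
\begin{itemize}
\item $\mathcal P_n=\{G\in(M_d\otimes M_n)_+ : G[f]\leq1\text{ for all }f\in\Omega^\circ\}$.
\item For a compact set $K\subset X$, $\mathcal S_n(K)$ is the set of finite sums
\[
\sum_k v_k^*v_k\otimes E_k,\qquad v_k\in K,\quad E_k\in(M_n)_+,\quad\sum_kE_k=1.
\]
\item $\gamma(X)$ is the supremum of those $r\geq0$ for which, for all $n$ and
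all $G\in\mathcal P_n$, the element $r^2G$ has a majorant in $\mathcal S_n(\Omega)$.
\end{itemize}
\end{definition}

The elements of $\mathcal S_n(\Omega)$ are separable and belong to
$\mathcal P_n$. The set $\mathcal S_n(K)$ is compact, because
$S\in\mathcal S_n(K)$ means that $\frac1n(S,1)$ lies in the convex hull of the
compact set $\{(v^*v\otimes E,E): v\in K,\ E\geq0,\ \tr E=1\}$.

For $T\in M_{m,n}(X)$ define $\widehat T:\C^d\otimes\C^n\to\C^m$ by
$\widehat T(f\otimes\eta)=f(T)\eta$, and let
\begin{equation}\label{eq:gram}
G_T=\widehat T^*\widehat T=\sum_{i,j,l}t_{ij}^*t_{il}\otimes e_{jl}.
\end{equation}
Every positive element of $M_d\otimes M_n$ is of this form. As
$G_T[f]=f(T)^*f(T)$, we have $\|T\|_{\min}\leq1$ if and only if
$G_T\in\mathcal P_n$. The next statement is our counterpart of the relation
between cb norms and separability in \cite{RW}. It is a reformulation of Lemma
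\ref{lem:factor}.

\begin{prop}\label{prop:alphagamma}
For $T\in M_{m,n}(X)$ we have $\|T\|_{\max}\leq1$ if and only if $G_T$ has a
majorant in $\mathcal S_n(\Omega)$. Consequently $\alpha(X)=1/\gamma(X)$, and
$\alpha(X)=1$ if and only if, for all $n$, every element of $\mathcal P_n$ has a
majorant in $\mathcal S_n(\Omega)$.
\end{prop}

\begin{proof}
If $D=\operatorname{diag}(v_k)$ and $R$ is a scalar matrix with rows $r_k$, then
$G_{DR}=\sum_kv_k^*v_k\otimes r_k^*r_k$.

Let $\|T\|_{\max}<1$. By Lemma \ref{lem:factor} we can write $T=ADR$ with
contractions $A,R$ and $v_k\in\Omega$. Then $G_T\leq G_{DR}$. Adding the term
with $v=0$ and $E=1-R^*R$ shows that $G_{DR}\in\mathcal S_n(\Omega)$. The case
$\|T\|_{\max}=1$ follows by compactness.

Conversely, let $G_T\leq S\in\mathcal S_n(\Omega)$. Splitting the $E_k$ into
terms of rank one, we get $S=G_{DR}$ with $R^*R=1$ and $v_k\in\Omega$. The
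inequality $G_T\leq G_{DR}$ provides a contraction $A$ with
$\widehat T=A\widehat{DR}$. This means that $T=ADR$, so $\|T\|_{\max}\leq1$. The
remaining assertions follow by homogeneity.
\end{proof}

We can now treat the model spaces.

\begin{theorem}\label{thm:arc}
For every $\theta\in[0,\pi]$ we have $\alpha(X_\theta)=1$, and $X_\theta^*$ is
isometric to $X_{\pi-\theta}$. The spaces $X_\theta$ are pairwise non-isometric.
\end{theorem}

\begin{proof}
Let $0\leq\theta<\pi$ and $c=\cos\theta$. We claim that in suitable coordinates
the unit ball of $X_\theta$ is
\begin{equation}\label{eq:ball}
\Omega=\{(x_1,x_2): |s_1x_1+s_2x_2|^2\leq s_1^2+2cs_1s_2+s_2^2\text{ for all }s_1,s_2\geq0\}.
\end{equation}
For $\theta=0$ this set is the bidisc. For $\theta>0$ the numbers $e^{it/2}$
with $|t|\leq\theta$ are exactly the numbers $s_1e^{-i\theta/2}+s_2e^{i\theta/2}$
with $s_1,s_2\geq0$ and $s_1^2+2cs_1s_2+s_2^2=1$. For such a number,
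$ae^{-it/2}+be^{it/2}=s_1x_1+s_2x_2$, where
$x_1=ae^{i\theta/2}+be^{-i\theta/2}$ and $x_2=ae^{-i\theta/2}+be^{i\theta/2}$.
This change of coordinates is invertible, which proves the claim. Note that
$(1,w)\in\Omega$ whenever $w\in\T$ and $\re w\leq c$.

Let $G\in\mathcal P_n$, written as a $2\times2$ matrix with entries
$G_{ij}\in M_n$. By \eqref{eq:ball} the functional $x_1+sx_2$ has squared norm
at most $1+2cs+s^2$ for $s\geq0$. Taking $s=t^2$ we obtain
\[
(1-G_{11})+2t^2(c-\re G_{12})+t^4(1-G_{22})\geq0,\qquad t\in\mathbb R.
\]
By Lemma \ref{lem:FR} the left-hand side equals $A(t)^*A(t)$ with
$A(t)=A_0+tA_1+t^2A_2$. Comparison of coefficients gives
\[
A_0^*A_0=1-G_{11},\qquad A_2^*A_2=1-G_{22},\qquad
2\re(A_0^*A_2)+A_1^*A_1=2(c-\re G_{12}).
\]
With $C=G_{12}+A_0^*A_2$ we therefore have $\re C\leq c1$ and
\[
G\leq G+\begin{bmatrix}A_0^*\\A_2^*\end{bmatrix}\begin{bmatrix}A_0&A_2\end{bmatrix}
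=\begin{bmatrix}1&C\\C^*&1\end{bmatrix}.
\]
The last matrix is positive, so $C$ is a contraction. Compressing the spectral
decomposition of the unitary from Lemma \ref{lem:ChoiLi}, we get
$C=\sum_kw_kE_k$ with $E_k\geq0$, $\sum_kE_k=1$, $w_k\in\T$ and
$\re w_k\leq c$. Thus the last matrix equals $\sum_kv_k^*v_k\otimes E_k$ with
$v_k=(1,w_k)\in\Omega$. By Proposition \ref{prop:alphagamma},
$\alpha(X_\theta)=1$.

Apply this construction with $n=1$ and $G=v^*v$, where $v\in\Omega$. It shows
that $|f(v)|\leq\max_k|f(v_k)|$ for all $f$. Hence
$\|f\|=\max\{|f_1+wf_2|: w\in\T,\ \re w\leq c\}$, and the substitution
$w\mapsto-w$ identifies $X_\theta^*$ with $X_{\pi-\theta}$. The case
$\theta=\pi$ now follows from the case $\theta=0$ and \eqref{eq:dual}.

It remains to tell the spaces apart, which we do in the original coordinates.
For $\theta>0$ the extreme points of the dual ball are the unimodular multiples
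of the functionals $a+be^{it}$, $|t|\leq\theta$. The dual ball of $X_0$ has only
two extreme points up to such multiples, so $X_0$ differs from the other spaces.
For $\theta>0$ the only vectors normed by all extreme functionals are the
unimodular multiples of $(1,0)$ and $(0,1)$. An isometry from $X_\theta$ onto
$X_{\theta'}$ must permute these two vectors up to unimodular factors. It then
carries one arc onto the other by a rotation or a reflection, so
$\theta=\theta'$.
\end{proof}

\section{A Horodecki type criterion for separable majorants}\label{sec:witness}

To exclude the other spaces we need a way of showing that a positive element has
no separable majorant. It is enough to find a positive $B$ such that
$\tr(BG)>\tr(BS)$ for all $S\in\mathcal S_n(K)$. We will construct such a $B$
from two ellipsoids, each touching $K$ in one direction only. In this section
$K\subset\C^2$ is a compact set spanning $\C^2$.

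\begin{definition}
A point $p\in K$ is a \emph{peak point} of $K$ if there is a positive definite
$B\in M_2$ with $pBp^*=1$ and $vBv^*<1$ for all $v\in K\setminus\T p$.
\end{definition}

\begin{lemma}\label{lem:peak}
Every extreme point of $\aco(K)$ is a limit of unimodular multiples of peak
points of $K$.
\end{lemma}

\begin{proof}
By Straszewicz's theorem (\cite[Theorem 18.6]{Rockafellar}) every extreme point
is a limit of exposed points, so it suffices to consider an exposed point $p$.
As $\aco(K)$ is invariant under $\T$ and contains $0$ in its interior, there is
a functional $f$ with $|f|\leq1$ on $\aco(K)$ and with equality exactly on
$\T p$. In particular $\max_K|f|=1$.

For $\delta>0$ let $p_\delta$ maximize $|f(v)|^2+\delta vv^*$ over $K$, and let
$m_\delta$ be the maximum. Every limit point of $p_\delta$ as $\delta\to0$ lies
in $\T p$. Choose a column $h\neq0$ with $p_\delta h=0$. For small $\kappa>0$
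the matrix $B=m_\delta^{-1}(ff^*+\delta1)-\kappa hh^*$ is positive definite. It
satisfies $p_\delta Bp_\delta^*=1$ and $vBv^*\leq1$ on $K$. Equality forces
$vh=0$, and hence $v\in\T p_\delta$. So $p_\delta$ is a peak point.
\end{proof}

Here is the criterion that we are after.

\begin{theorem}\label{thm:witness}
Let $p,q$ be linearly independent peak points of $K$. Let $T_s$ be $2\times2$
matrices with entries in $\C^2$ such that
\[
T_s=\begin{bmatrix}p&s(p-q)\\0&q\end{bmatrix}+O(s^2)\qquad\text{as }s\downarrow0.
\]
Then for all sufficiently small $s>0$ the element $G_{T_s}$ has no majorant in
$\mathcal S_2(K)$.
\end{theorem}

\begin{proof}
Let $B_1$ and $B_2$ be positive definite matrices showing that $p$ and $q$ are
peak points. Since $p,q$ form a basis, there is $C\in M_2$ with
$pCp^*=qCq^*=0$ and $pCq^*=-1$. Put
\[
W_\varepsilon=B_1\otimes e_{11}+B_2\otimes e_{22}
+\varepsilon(C\otimes e_{12}+C^*\otimes e_{21}).
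\]
This matrix is positive for small $\varepsilon>0$.

We first evaluate it on separable elements. For $v\in K$ let
$a(v)=1-vB_1v^*$, $b(v)=1-vB_2v^*$ and $k(v)=vCv^*$. Then
\[
\tr\big(W_\varepsilon(v^*v\otimes E)\big)=\tr\big(W_\varepsilon(v)E\big),\qquad
W_\varepsilon(v)=\begin{bmatrix}1-a(v)&\varepsilon k(v)\\
\varepsilon\overline{k(v)}&1-b(v)\end{bmatrix}.
\]
The functions $a$ and $b$ are nonnegative on $K$ and have no common zero, so
$a+b\geq c_0$ for some $c_0>0$. Moreover $k$ vanishes wherever $ab$ does. Fix
$\delta>0$. We claim that for all small $\varepsilon$,
\[
(a+\delta\varepsilon^2)(b+\delta\varepsilon^2)\geq\varepsilon^2|k|^2\quad\text{on }K.
\]
Where $|k|^2\leq\delta c_0$, this holds because the left-hand side is at least
$\delta\varepsilon^2(a+b)$. On the compact set where $|k|^2\geq\delta c_0$, the
product $ab$ is bounded away from zero, so it holds for small $\varepsilon$. The
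claim says that $W_\varepsilon(v)\leq(1+\delta\varepsilon^2)1$ for all $v\in K$.
As $\delta$ was arbitrary and $\sum_k\tr E_k=2$, we obtain
\begin{equation}\label{eq:sepbound}
\sup_{S\in\mathcal S_2(K)}\tr(W_\varepsilon S)\leq2+o(\varepsilon^2).
\end{equation}

On the other hand, \eqref{eq:gram} gives
\[
\tr(W_\varepsilon G_{T_s})
=pB_1p^*+qB_2q^*+2\varepsilon s\re\big(pC(p-q)^*\big)+O(s^2)
\geq2+2\varepsilon s-Ms^2
\]
for small $s$, with a constant $M>0$ independent of $\varepsilon\in[0,1]$. Take
$\varepsilon=Ms$. The right-hand side becomes $2+Ms^2$, which for small $s$
exceeds the bound in \eqref{eq:sepbound}. Since $W_\varepsilon\geq0$, no element
of $\mathcal S_2(K)$ can majorize $G_{T_s}$.
\end{proof}

\section{The general Banach space case}

We will now show that the examples of Section \ref{sec:arc} are the only ones.
The reduction to dimension two is known (\cite{Paulsen92},
\cite[Chapter 3]{Pisier}), and we include the short proof for completeness.

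\begin{prop}\label{prop:three}
If $\dim X\geq3$, then $\alpha(X)\geq2/\sqrt3$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:John} to a three-dimensional subspace $Y$, call its
coordinate vectors $y_1,y_2,y_3$, and extend the $f_k$ to functionals
$\tilde f_k$ of norm at most one on $X$. The map
$w(x)=\sum_kc_k\tilde f_k(x)f_k^*$ is the identity on $Y$. By the
Cauchy--Schwarz inequality its norm from $X$ to $\ell_2^3$ is at most
$(\sum_kc_k)^{1/2}=\sqrt3$.

Let $J_1=e_{23}-e_{32}$, $J_2=e_{31}-e_{13}$ and $J_3=e_{12}-e_{21}$. The norm of
$\sum_ia_iJ_i$ is the Euclidean norm of $a\in\C^3$. Hence
$T=\sum_iJ_i\otimes y_i$ satisfies $\|T\|_{\min}\leq1$, and
$u(x)=3^{-1/2}\sum_iw(x)_iJ_i$ is a contraction. The vector
$\sum_je_j\otimes e_j$ is an eigenvector of $u(T)=3^{-1/2}\sum_iJ_i\otimes J_i$
with eigenvalue $2/\sqrt3$.
\end{proof}

\subsection{Relation with the extreme points of the unit ball}

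Until the proof of the main theorem we assume that $\dim X=2$ and $\alpha(X)=1$.
By \eqref{eq:dual}, everything proved for $X$ applies to $X^*$ as well. We start
with the information contained in $\mathcal P_1$.

\begin{lemma}\label{lem:rung}
There are two linearly independent vectors and two linearly independent
functionals such that each of the functionals norms each of the vectors.
\end{lemma}

\begin{proof}
In the coordinates of Lemma \ref{lem:John} the identity matrix belongs to
$\mathcal P_1$. By Proposition \ref{prop:alphagamma} we have
$1\leq\sum_j\lambda_jv_j^*v_j$ with $v_j\in\Omega$, $\lambda_j>0$ and
$\sum_j\lambda_j=1$. For every $k$ this gives
$1=f_k^*f_k\leq\sum_j\lambda_j|f_k(v_j)|^2\leq1$, so $f_k$ norms all the $v_j$.
The $v_j$ span $X$ and the $f_k$ span $X^*$.
\end{proof}

The next two lemmas come from Theorem \ref{thm:witness}, applied first to the
ball and then to one of its faces.

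\begin{lemma}\label{lem:two}
Any two extreme points of $\Omega$ are normed by a common functional.
\end{lemma}

\begin{proof}
Suppose that the extreme points $p,q$ are not. Then they are linearly
independent, and by compactness there is $c_0>0$ with
\[
(1-|f(p)|^2)+(1-|f(q)|^2)\geq c_0,\qquad f\in\Omega^\circ.
\]
Up to a change of $c_0$, these properties persist under small perturbations of
$p$ and $q$. By Lemma \ref{lem:peak} we may therefore assume that $p,q$ are peak
points of $\Omega$. For $\tau=8s^2/c_0\leq\frac12$ put
\[
T_s=\begin{bmatrix}\sqrt{1-\tau}\,p&s(p-q)\\0&\sqrt{1-\tau}\,q\end{bmatrix}.
\]
Let $f\in\Omega^\circ$, $a=1-|f(p)|^2$ and $b=1-|f(q)|^2$. Then
\[
\big((1-\tau)a+\tau\big)\big((1-\tau)b+\tau\big)\geq\tau(1-\tau)(a+b)
\geq4s^2\geq s^2|f(p-q)|^2,
\]
so $\|f(T_s)\|\leq1$ by Fact \ref{fact:triangular}. Thus
$G_{T_s}\in\mathcal P_2$, and by Proposition \ref{prop:alphagamma} it has a
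majorant in $\mathcal S_2(\Omega)$. This contradicts Theorem \ref{thm:witness}.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $h$ norms four pairwise non-proportional extreme points of
$\Omega$. Then a functional linearly independent of $h$ also norms all four.
\end{lemma}

\begin{proof}
Choose coordinates in which $h$ is the first coordinate. Let
$F=\{v\in\Omega:h(v)=1\}$. We identify $(1,z)\in F$ with $z$, so that $F$
becomes a compact convex subset of $\C$, of diameter $L$ say, and a functional
$g$ acts on it by $g(z)=g_1+g_2z$. After multiplication by unimodular scalars,
the four given points are distinct extreme points of $F$. Hence they are the
vertices of a nondegenerate convex quadrilateral.

\emph{Claim.} The endpoints $p,q$ of either diagonal are normed by a common
functional $g$ with $g_2\neq0$.

Suppose not. The midpoint $o$ of $p$ and $q$ is interior to $F$, so $F$ contains
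a closed disc of some radius $2r>0$ about it. On the compact set
$\{g\in\Omega^\circ:|g_2|\geq2r/L^2\}$ the function
\[
\Delta(g)=(1-|g(p)|^2)+(1-|g(q)|^2)
\]
is bounded below by a positive constant. The points $p,q$ are extreme in
$\Omega$, hence in $\aco(F)$. Since $h=1$ on $F$, Lemma \ref{lem:peak} shows
that they are limits of peak points of $F$. Replace them by sufficiently close
peak points, keeping the notation $p,q,o,\Delta$. Then $p\neq q$, the closed
disc of radius $r$ about $o$ lies in $F$, and $\Delta$ still has a positive
lower bound on the above compact set.

Every $g\in\Omega^\circ$ has modulus at most one on this disc. Thus
$|g(o)|+r|g_2|\leq1$, and so
\begin{equation}\label{eq:centre}
1-|g(o)|^2\geq r|g_2|.
\end{equation}
If $|g_2|\leq2r/L^2$, the parallelogram law gives
\[
\Delta(g)\geq2(1-|g(o)|^2)-\tfrac12L^2|g_2|^2\geq r|g_2|.
\]
As $g_2$ is bounded on $\Omega^\circ$, the two estimates together give $c_0>0$
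with
\begin{equation}\label{eq:Delta}
\Delta(g)\geq c_0|g_2|,\qquad g\in\Omega^\circ.
\end{equation}

For $\tau=2L^2s^2/(rc_0)\leq\frac12$ let $p_s=(1-\tau)p+\tau o$ and
$q_s=(1-\tau)q+\tau o$. Regarding all these points as vectors of $X$ again, put
\[
T_s=\begin{bmatrix}p_s&s(p-q)\\0&q_s\end{bmatrix}.
\]
Let $g\in\Omega^\circ$. By convexity and \eqref{eq:centre} we have
$1-|g(p_s)|^2\geq(1-\tau)(1-|g(p)|^2)+\tau r|g_2|$, and likewise for $q_s$. Using
\eqref{eq:Delta} we get
\[
(1-|g(p_s)|^2)(1-|g(q_s)|^2)\geq\tau(1-\tau)r|g_2|\,\Delta(g)
\geq s^2L^2|g_2|^2\geq s^2|g(p-q)|^2.
\]
By Fact \ref{fact:triangular}, $G_{T_s}\in\mathcal P_2$. So it has a majorant
$\sum_kv_k^*v_k\otimes E_k\in\mathcal S_2(\Omega)$, where we may take all the
$E_k$ nonzero. Now $h(T_s)$ is the identity matrix, whence
\[
1=G_{T_s}[h]\leq\sum_k|h(v_k)|^2E_k\leq\sum_kE_k=1.
\]
It follows that $|h(v_k)|=1$ for all $k$. Multiplying $v_k$ by a unimodular
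scalar does not change $v_k^*v_k$, so the majorant belongs to
$\mathcal S_2(F)$. This contradicts Theorem \ref{thm:witness} for $K=F$, and the
claim is proved.

Let $g$ and $g'$ be the functionals obtained for the two diagonals. Put
$\pi(z)=(|g(z)|^2-1)/|g_2|^2$ and define $\pi'$ from $g'$ in the same way. Both
functions are nonpositive on $F$, and $\pi-\pi'$ is real affine. This difference
is nonnegative at the ends of the first diagonal and nonpositive at the ends of
the second. The diagonals meet at a point interior to both, so the difference
vanishes at all four vertices. Hence so does $\pi$, that is, $g$ norms all four
points.
\end{proof}

The rest of the argument is plane geometry. For linearly independent extreme
points $p,u$ of $\Omega$ define the closed set
\[
E(p,u)=\{w\in\T: \text{there is }f\in\Omega^\circ\text{ with }f(p)=1,\ f(u)=w\}.
\]
Its points correspond to the functionals norming both $p$ and $u$, up to
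unimodular factors. For linearly independent extreme points $h,h'$ of
$\Omega^\circ$ the set $E(h,h')$ is defined in the same way.

\begin{prop}\label{prop:gaps}
Suppose that $E(p,u)$ is disconnected. Then it has exactly two points, and both
of the corresponding functionals norm every extreme point of $\Omega$.
\end{prop}

\begin{proof}
Take $p=(1,0)$ and $u=(0,1)$, and write $E=E(p,u)$. Let $\mathcal Q$ be the set
of extreme points of $\Omega$ outside $\T p\cup\T u$. For $q\in\mathcal Q$ we
have $q_1q_2\neq0$. Also $|q_1|+|q_2|>1$, since otherwise $q$ would be an extreme
point of $\aco\{p,u\}$. Consider the nonconstant real affine function
\[
\ell_q(w)=|q_1|^2+|q_2|^2-1+2\re(\overline{q_1}q_2w),\qquad w\in\C.
\]
It can be written in two ways:
\begin{equation}\label{eq:ell}
\ell_q(w)=|q_1+wq_2|^2-1+(1-|w|^2)|q_2|^2
=|\overline wq_1+q_2|^2-1+(1-|w|^2)|q_1|^2.
\end{equation}
The set $I_q=\{w\in\T:\ell_q(w)>0\}$ is a nonempty open arc. A functional attains
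its norm at an extreme point, so $\T\setminus E=\bigcup_{q\in\mathcal Q}I_q$.

As $E$ is disconnected, $\T\setminus E$ has at least two components. Let
$q\in\mathcal Q$ be arbitrary, and choose $r\in\mathcal Q$ such that $I_q$ and
$I_r$ lie in different components. By Lemma \ref{lem:two} some $h$ norms both $q$
and $r$. Its coordinates $h_1=h(p)$ and $h_2=h(u)$ have modulus at most one. We
show that both have modulus one.

Suppose not. Put $w=h_2/h_1$ if $|h_2|\leq|h_1|$, and $w=\overline{h_1/h_2}$
otherwise, so that $|w|\leq1$. In the first case $|q_1+wq_2|=1/|h_1|$, and in
the second $|\overline wq_1+q_2|=1/|h_2|$. Either this number exceeds one or
$|w|<1$, so \eqref{eq:ell} gives $\ell_q(w)>0$. For the same reason
$\ell_r(w)>0$. A nonempty intersection of two open half-planes is convex and
unbounded. As $\{\ell_q>0\}\cap\{\ell_r>0\}$ meets the closed unit disc, it meets
$\T$. This contradicts $I_q\cap I_r=\emptyset$.

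So $h$ norms the four pairwise non-proportional extreme points $p,u,q,r$. By
Lemma \ref{lem:four} so does some $h'$ independent of $h$. The functionals
$h,h'$ give distinct points $w,w'\in E$ at which both $\ell_q$ and $\ell_r$
vanish. Therefore $I_q$ and $I_r$ are the two components of
$\T\setminus\{w,w'\}$, and $E=\{w,w'\}$. In particular the pair $h,h'$ does not
depend on $q$, up to order and unimodular factors. As $q\in\mathcal Q$ was
arbitrary, these functionals norm all the extreme points.
\end{proof}

We are ready to prove the classification.

\begin{theorem}\label{thm:main}
A complex Banach space $X$ has a unique operator space structure if and only if
$\dim X\leq1$ or $X$ is isometric to $X_\theta$ for some $\theta\in[0,\pi]$.
\end{theorem}

\begin{proof}
The case $\dim X\leq1$ is trivial. In view of Theorem \ref{thm:arc} and
Proposition \ref{prop:three}, it remains to identify a two-dimensional $X$ with
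$\alpha(X)=1$. The family $(X_\theta)$ is closed under duality, so we may replace
$X$ by $X^*$ whenever convenient.

By Lemma \ref{lem:rung} there are independent extreme points $p,u$ of $\Omega$
such that $E(p,u)$ has at least two points. Suppose first that this set is
connected. Then it contains an open arc. Let $h,h'$ be the functionals given by
two distinct points of that arc. Each of them norms $p$ and $u$, so they are
extreme in $\Omega^\circ$. If both norm $v=v_1p+v_2u$, then the function
$w\mapsto|v_1+wv_2|^2$ on $\T$ has two distinct local maxima, which forces
$v_1v_2=0$. Thus $E(h,h')$ has exactly two points and is disconnected. Passing to
$X^*$ if necessary, we may therefore assume that $E(p,u)$ is disconnected for
some independent extreme points $p,u$ of $\Omega$.

By Proposition \ref{prop:gaps} there are now independent functionals $h,h'$ that
norm all the extreme points of $\Omega$. They are extreme in $\Omega^\circ$.
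Taking them as coordinates, we get
\[
\Omega=\aco\{(1,w):w\in E\},\qquad E=E(h,h').
\]
So $X^*$ is $\C^2$ with the norm $\max_{w\in E}|a+bw|$, and $E$ has at least two
points. If $E$ is connected, it is a closed arc or the whole circle, and after a
rotation $X^*=X_\theta$ with $\theta>0$. If $E$ is disconnected, it has two
points by Proposition \ref{prop:gaps} applied to $X^*$, and then $X^*$ is
isometric to $\ell_\infty^2=X_0$.
\end{proof}

\begin{corollary}
The only two-dimensional subspace of $\ell_\infty^N$ with a unique operator space
structure is $\ell_\infty^2$, up to isometry. The only such quotient of
$\ell_1^N$ is $\ell_1^2$.
\end{corollary}

\begin{proof}
The dual ball of a subspace of $\ell_\infty^N$ has finitely many extreme points
up to unimodular factors, which is not so for $X_\theta$ with $\theta>0$. The
second statement follows by duality.
\end{proof}

\section{A question of Paulsen in \cite{Paulsen92}}

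Let $\Omega$ be the closed unit ball of a norm on $\C^d$, $d\geq1$. It is a
\emph{spectral set} for a commuting tuple $Z=(Z_1,\dots,Z_d)$ of Hilbert space
operators if $\|P(Z)\|\leq\sup_\Omega|P|$ for all polynomials $P$. It is a
\emph{complete spectral set} if the same holds for polynomials with matrix
coefficients. By Arveson's theorem the second condition means that $Z$ dilates
to a commuting normal tuple with spectrum in the boundary of $\Omega$ (see
\cite{PaulsenBook}). The question behind \cite{Paulsen92}, pursued further in
\cite{BagchiMisra} and \cite{MPV}, is for which balls the first condition implies
the second.

\begin{theorem}\label{thm:dilation}
The ball $\Omega$ is a complete spectral set for every tuple having it as a
spectral set if and only if $\Omega$ is linearly equivalent to the disc or to
the bidisc.
\end{theorem}

The first step of the proof is the standard construction of Parrott, in the form
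used in \cite{Paulsen92}. The spaces $X_\theta$ pass this test. For them we move
the base point towards a part of the boundary where $\Omega$ resembles the
Euclidean ball, an idea familiar from the scaling method in several complex
variables.

\begin{proof}
For the disc and the bidisc the assertion follows from the dilation theorems of
Sz.-Nagy and And\^o. Conversely, assume that $\Omega$ has the stated property,
and let $X$ be the corresponding normed space.

Let $T$ be a matrix over $X$ with coefficients $T_1,\dots,T_d$ and
$\|T\|_{\min}\leq1$. Put
$N_i=\left[\begin{smallmatrix}0&T_i\\0&0\end{smallmatrix}\right]$, so that
$N_iN_j=0$. If $\varphi$ is holomorphic and bounded by one in the interior of
$\Omega$, then
\[
\varphi(N)=\begin{bmatrix}\varphi(0)1&f(T)\\0&\varphi(0)1\end{bmatrix},
\qquad f=D\varphi(0).
\]
The Schwarz--Pick lemma on complex lines through the origin gives
$\|f\|\leq1-|\varphi(0)|^2$. Hence $\|\varphi(N)\|\leq1$ by Fact
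\ref{fact:triangular}, and $\Omega$ is a spectral set for $N$. By assumption it
is a complete spectral set. Applying this to linear matrix polynomials we get
$\|T\|_{\max}\leq1$. So $\alpha(X)=1$, and by Theorem \ref{thm:main} it only
remains to exclude $X=X_\theta$ with $0<\theta\leq\pi$.

In the coordinates $x=a+b$, $y=i(b-a)$ the unit ball of this space is
\[
\Omega=\{(x,y):|x\cos\tau+y\sin\tau|\leq1\text{ for }|\tau|\leq\theta/2\}.
\]
It contains the closed Euclidean ball $\mathbb B$. We claim that for small
$c>0$ the map
\[
\Psi(x,y)=(x^2+cy^2,\sqrt c\,y)
\]
sends $\Omega$ into $\mathbb B$. Let $L=\max_\Omega|y|$ and choose
$0<\lambda\leq\frac12$ with $\lambda L\leq\min(1,\theta/2)$. Take
$(x,y)\in\Omega$. After multiplication by a unimodular scalar we may assume that
$0\leq x\leq1$. Put $\xi=\re y$ and $\tau=\lambda\xi$. Then
\[
1\geq x\cos\tau+\xi\sin\tau\geq x-\tfrac12\lambda^2\xi^2+\tfrac12\lambda\xi^2
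\geq x+\tfrac14\lambda\xi^2,
\]
so $\xi^2\leq4(1-x^2)/\lambda$. As
$|x^2+cy^2|^2=x^4+2cx^2(2\xi^2-|y|^2)+c^2|y|^4$, it follows that
\[
1-|x^2+cy^2|^2\geq(1-x^2)\Big(1-\frac{16c}{\lambda}-2cL^2\Big)+(2c-c^2L^2)|y|^2
\geq c|y|^2
\]
once $c(16/\lambda+2L^2)\leq1$. This proves the claim.

Let $N_1=e_{12}$ and $N_2=e_{13}$ in $M_3$. This is the tuple constructed above
for the space $\ell_2^2$ and the $1\times2$ matrix formed by its basis vectors.
Thus $\|\varphi(N)\|\leq\sup_{\mathbb B}|\varphi|$ for $\varphi$ holomorphic near
$\mathbb B$. For $-1<t<1$ consider the automorphism
\[
\phi_t(x,y)=\Big(\frac{x+t}{1+tx},\frac{\sqrt{1-t^2}\,y}{1+tx}\Big)
\]
of $\mathbb B$. For $0<t<1$ put
$Z=\phi_t(N)=(t1+(1-t^2)N_1,\sqrt{1-t^2}\,N_2)$. Then $\mathbb B$ is a spectral
set for $Z$, and hence so is the larger set $\Omega$.

The map $R=\phi_{-t^2}\circ\Psi$ sends $\Omega$ into $\mathbb B$. We view it as a
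$1\times2$ matrix function of norm at most one on $\Omega$. Expanding its
denominator in a geometric series, we approximate it by matrix polynomials, both
uniformly on $\Omega$ and at $Z$. The assumption on $\Omega$ therefore gives
$\|R(Z)\|\leq1$. However, since $N_iN_j=0$,
\[
R(Z)=\begin{bmatrix}\dfrac{2t}{1+t^2}\,N_1&\sqrt{\dfrac{c}{1+t^2}}\,N_2\end{bmatrix},
\]
and since $N_1N_1^*=N_2N_2^*=e_{11}$,
\[
\|R(Z)\|^2=\frac{4t^2}{(1+t^2)^2}+\frac{c}{1+t^2}.
\]
This tends to $1+c/2$ as $t\to1$, a contradiction.
\end{proof}

\end{document}
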